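\documentclass[aps,prx,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Narrow-line photon emission in silicon by tracking laser-induced spectral diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Single erbium dopants in silicon have reached a spectral diffusion linewidth of 4\,MHz and an optical coherence time of 20\,$\mu$s. Both limits are attributed to charge noise generated by the excitation laser. Weaker pulses reduce this noise, but they are spectrally narrow and rarely hit the transition. Here, we show theoretically that feedback on the pulse frequency and bandwidth removes this trade-off, even though every probe pulse displaces the line that it measures. For any independent, symmetric frequency jumps that obey a bound set by the photon-echo decay, we prove that narrow-line photons are generated at a rate that does not depend on the spectral diffusion linewidth. In contrast, for Lorentzian diffusion the rate of every protocol with bounded pulse energy vanishes as a power of this linewidth. With a noise strength estimated from the published data, the model gives a linewidth of at most 60\,kHz and a coherence time of 120\,$\mu$s. At detection efficiencies of 10\% and 30\%, such photons are generated in at least 9\% and 22\% of all cycles, compared to at most 0.64\% for a resonance check with the same narrow pulses. These figures are predictions that await an experimental test.
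\end{abstract}

\maketitle

\section{Introduction}

Entangling distant qubits by photon interference requires emitters whose frequency is known and remains constant while the photon is emitted~\cite{reiserer}. Emitters in silicon are attractive for this task because they operate at telecommunication wavelengths in a material with mature fabrication, but their lines are broadened by charge noise~\cite{sandholzer}.

The best single-emitter values in this host known to us were obtained by Fr\"uh \emph{et al.}~\cite{frueh}. With an erbium-doped membrane in a Fabry-Perot resonator, they measured spectral diffusion (SD) linewidths down to $4.0(2)$\,MHz and coherence times up to $T_2=20(1)\,\mu$s, a factor of 6.3 below the lifetime limit. They found that $T_2$ grows in proportion to the pulse duration. However, the pulses could not be extended further, because they then excite only a small part of the diffusing line.

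Several remedies for SD are known. Above-band illumination narrows the lines of T centers by up to 70\%~\cite{johnston}. Resonance checks wait until the emitter happens to be at the laser frequency~\cite{bernien,stolpe}, and have given a 35-fold conditional narrowing in silicon~\cite{bowness,zhang}. Their waiting time grows linearly with the narrowing factor. Trains of $\pi$ pulses~\cite{fotso,unter} and rephasing protocols~\cite{uysal,ruskuc} cancel a static detuning, but the additional pulses cause additional noise. Finally, feedback and feed-forward based on repeated spectra have been used to correct slow drifts~\cite{acosta,ulanowski}.

In this work, we show that laser-induced SD can be tracked with single detection events. Each pulse displaces the emitter by a small fraction of its own bandwidth. We therefore match the bandwidth to the current uncertainty, reducing it after a detection and slowly increasing it otherwise. This zooming strategy is borrowed from quantized control~\cite{brockett}, and related adaptive methods are used to track qubit frequencies~\cite{bonato,berritta} and to search for moving targets~\cite{kaspi}. Our contribution is to include the displacement caused by the measurement itself, together with photon loss and dark counts.

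We prove that the waiting time for a narrow line then becomes independent of the SD linewidth, after an initial search of logarithmic duration. We further prove that no protocol with bounded pulse energy achieves this. All results are analytical and hold within the model described next. We report no measurements or simulations.

\section{Model of the spectral instability}

We consider a two-level emitter with lifetime $T_1$ and detuning $\delta$ from the center of its time-averaged line. Frequencies are angular unless given in Hz. In each cycle, one pulse with Rabi frequency $\Omega(t)$ is applied, followed by a detection window of a few $T_1$. The pulse energy is measured by the dose $D=\int|\Omega|^2dt$. We make two assumptions.

First, pulses are treated as short compared to $T_1$, and act on the emitter at the frequency it had before the pulse. A $\pi$ pulse $\Omega=\tau^{-1}\sech(t/\tau)$ with detuning $\Delta$ then excites it with probability~\cite{rosen}
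\begin{equation}
P=\sech^2(\Delta/b),\qquad b=\frac{2}{\pi\tau},\qquad D=\pi b .
\end{equation}
We call $b$ the bandwidth. An excitation causes a detector click with probability $\eta$. Independently, a dark count occurs with probability $d$ per cycle.

Second, the frequency is constant in the dark, and each pulse changes it according to
\begin{equation}
\delta\to(1-a)\delta+J,\qquad \E\cos(Jt)\ge e^{-\kappa D|t|}
\label{eq:kick}
\end{equation}
for all $t$. Here, $a\in[0,1]$ is a known function of $D$ that describes the return to the line center. Given $D$, the jump $J$ is symmetric and independent of all earlier events. Its distribution is otherwise arbitrary.

The dimensionless noise strength $\kappa$ can be measured in a photon echo of duration $T$. The jump caused by the central pulse produces a phase $JT/2$. Equality in Eq.~\eqref{eq:kick} thus gives an exponential decay with dephasing time
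\begin{equation}
T_d=\frac{2}{\kappa D}.
\label{eq:Td}
\end{equation}
Since $D\propto1/\tau$, this reproduces the scaling observed in Ref.~\cite{frueh}. Stability in the dark over milliseconds has been observed for T centers~\cite{bowness,zhang}, but remains to be confirmed for erbium.

To compare protocols, we use the special case of Lorentzian diffusion~\cite{klauder,zumofen}, in which $a=\min(1,\kappa D/\sigma)$ and $J$ has a Lorentzian distribution of half-width $a\sigma$. Its stationary line is a Lorentzian of half-width $\sigma$, which is the shape found in Ref.~\cite{frueh}.

In this case, adding pulses to the echo does not help. Consider any sequence of equal $\pi$ pulses that refocuses a static detuning, and neglect $a$. Let $\Phi_i$ be the time remaining after pulse $i$, counted with a sign that alternates at each pulse. The jumps reduce the echo by $\exp(-\kappa D\sum_i|\Phi_i|)$. As $\Phi$ starts and ends at zero and has total variation $T$, one has $\sum_i|\Phi_i|\ge T/2$, which is the value for a single pulse. Longer coherence therefore requires a smaller dose.

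\section{Tracking protocol}

The aim is to excite the emitter with weak signal pulses of bandwidth $b_0\le\sigma$. We define the yield $Y$ as the long-time average number of such excitations per cycle, counting all cycles spent on probing.

The controller stores a frequency estimate $\nu$ and an uncertainty $w$. It has three parameters: a relative bandwidth $m\le1/4$, a growth rate $g>0$, and a burst length $n$. We set
\begin{equation}
r=\frac{\pi m}{4},\qquad w_h=\frac{b_0}{m},\qquad \tilde w=\max(w,w_h).
\end{equation}
Initially, $\delta$ has a Lorentzian distribution of half-width $\sigma$, while $\nu=0$ and $w=\sigma$. The following steps are then repeated.

\begin{enumerate}
\item Draw $Z$ from a Lorentzian of half-width $\tilde w/\sqrt2$. Apply a probe $\pi$ pulse of bandwidth $m\tilde w$ at the frequency $\nu+Z$.
\item If there is no click, set $w\to(1+g)w$.
\item If there is a click and $w>w_h$, set $\nu\to\nu+Z$ and $w\to rw$.
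\item If there is a click and $w\le w_h$, set $\nu\to\nu+Z$, apply $n$ signal $\pi$ pulses of bandwidth $b_0$ at $\nu$, and set $w=2b_0$.
\end{enumerate}

After every pulse, $\nu$ is also multiplied by $1-a$ to follow the known drift. We call the click in step 4 a herald. It is genuine if no dark count occurred in that cycle, which the controller need not know. The signal photons are not used for feedback and are all available for the application.

No pulse is narrower than $b_0$, and broad pulses are applied only while the frequency is poorly known. The long tails of $Z$ and the growth of $w$ ensure that the emitter is found again after a large jump or a dark count.

\section{Spectral diffusion linewidth}

We first state the performance of this protocol, which is derived in Appendix~\ref{app:track}.

\emph{Result 1.} Let the jumps obey Eq.~\eqref{eq:kick}, and choose the parameters such that
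\begin{gather}
2g+g^2+\pi\kappa m\le0.45\,\eta m\ln(1.38/m),\label{eq:c1}\\
g+8\kappa\le0.08,\qquad \pi\kappa(n+1)\le1,\label{eq:c2}\\
v\equiv\ln(1+g)-\pi\kappa m-d\ln(2/m^2)>0.\label{eq:c3}
\end{gather}
Then, in the long run, the mean number of probes per genuine herald is at most
\begin{equation}
N=\frac1v\left[\ln\frac5m+\frac{10\kappa}{\eta m}\right].
\label{eq:N}
\end{equation}
The first genuine herald takes at most $N+v^{-1}\ln(\sigma/b_0)$ probes on average. The yield, and the root-mean-square value of $\delta-\nu$ over all signal excitations, obey
\begin{align}
Y&\ge\frac{0.42\,n}{n+N(1+dn)},\label{eq:Y}\\
(\delta-\nu)_{\rm rms}&\le1.03\,b_0\sqrt{1+dN}.\label{eq:rms}
\end{align}

Neither Eq.~\eqref{eq:Y} nor Eq.~\eqref{eq:rms} contains $\sigma$. The estimate $\nu$ still wanders over the full line, but it is known before each pulse and can be removed from the photons with a frequency shifter~\cite{levonian}.

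There is also no threshold in the detection efficiency. For any $\eta>0$ and $0<\kappa\le0.008$, the choice $m=\min(1/4,\,1.38e^{-35\kappa/\eta})$ and $g=1.5\pi\kappa m$ satisfies all conditions if $d$ is small enough. The guaranteed yield, however, is useful only for $\eta\gg\kappa$.

For comparison, consider Lorentzian diffusion and a resonance check that uses only pulses of bandwidth $b_0$ at a fixed frequency. The distribution of $\delta$ then remains stationary, with a density of at most $1/(\pi\sigma)$, so that
\begin{equation}
Y\le\frac{2b_0}{\pi\sigma}.
\label{eq:RC}
\end{equation}
One may instead randomize the charge environment before each check, as done with a repump laser~\cite{stolpe}. This requires at least $\pi\sigma/(2\eta b_0)$ checks per genuine herald. More elaborate strategies are covered by the following limit, which is derived in Appendix~\ref{app:limit}.

\emph{Result 2.} Assume Lorentzian diffusion. Consider any protocol that chooses the shape and frequency of each pulse from all earlier clicks, and that may redraw $\delta$ from its stationary distribution before any pulse. If no dose exceeds $K\pi b_0$, with $1\le K\le1/(\pi\kappa)$, then
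\begin{equation}
Y\le1.2\,K\left(\frac{4b_0}{\pi\kappa K\sigma}\right)^{1/(4+\pi\eta/\kappa)}.
\label{eq:limit}
\end{equation}

Thus, the yield of resonance checks, frequency scans, and even optimal Bayesian tracking tends to zero for $\sigma/b_0\to\infty$ when the pulse energy is kept within a fixed multiple of that of the signal. The adaptive bandwidth is what keeps Eq.~\eqref{eq:Y} finite. This separation is asymptotic. For the parameters used below, Eq.~\eqref{eq:limit} gives no restriction, so we do not exclude that a well-designed tracker with fixed pulses performs similarly there.

\section{Optical coherence}

We now apply these results to the device of Ref.~\cite{frueh}, using $\sigma=2\pi\cdot2$\,MHz and $2T_1=126\,\mu$s. With $T_2^{-1}=T_d^{-1}+(2T_1)^{-1}$, the measured $T_2$ corresponds to $T_d=24\,\mu$s. A Gaussian $\pi$ pulse with peak Rabi frequency $\Omega_r$ has $D=\pi\Omega_r/\sqrt2$, and Eq.~\eqref{eq:Td} gives
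\begin{equation}
\kappa\approx1.5\cdot10^{-3}\,\frac{2\pi\cdot4\,{\rm MHz}}{\Omega_r}.
\end{equation}
The longest $T_2$ was reported where $\Omega_r$ ceases to be large compared to the SD linewidth. We have not fitted the pulse parameters, and therefore consider two values, $\kappa=2\cdot10^{-3}$ and $6\cdot10^{-3}$. They correspond to $\Omega_r/2\pi=3$\,MHz and 1\,MHz.

We choose $b_0=2\pi\cdot20$\,kHz, i.e., $\tau=5.1\,\mu$s. An echo with such pulses has $T_d\ge\tau/\kappa$, so that
\begin{equation}
T_2\ge\left(\frac{1}{2T_1}+\frac{\kappa}{\tau}\right)^{-1}.
\end{equation}
For the smaller $\kappa$, this is $120\,\mu$s, or 95\% of the lifetime limit. The gain in coherence comes from the weak pulses, and the role of the tracking is to keep them on resonance.

To compare linewidths, we use the width $\Gamma$ of the central interval that contains half of the emission frequencies. For a Lorentzian, it equals the full width at half maximum. Chebyshev's inequality gives $\Gamma\le2\sqrt2\,(\delta-\nu)_{\rm rms}$. The resulting bounds are listed in Table~\ref{tab}.

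\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & A & B & C & D\\ \hline
$\eta$ & 0.1 & 0.3 & 0.3 & 0.1\\
$\kappa$ ($10^{-3}$) & 2 & 2 & 6 & 6\\
$d$ & $10^{-4}$ & $10^{-4}$ & $10^{-3}$ & $10^{-4}$\\
$g$ & 0.0087 & 0.0276 & 0.026 & 0.0072\\
$n$ & 158 & 158 & 52 & 52\\ \hline
$N\le$ & 563 & 129 & 218 & 2560\\
$Y$ (\%) $\ge$ & 9.0 & 22 & 7.7 & 0.8\\
$\Gamma/2\pi$ (kHz) $\le$ & 60 & 59 & 65 & 66\\
$T_2$ ($\mu$s) $\ge$ & 120 & 120 & 109 & 109\\
\end{tabular}
\end{ruledtabular}
\caption{\textbf{Bounds within the model.} All columns use $m=1/4$ and $b_0=2\pi\cdot20$\,kHz, and satisfy Eqs.~\eqref{eq:c1}--\eqref{eq:c3}. The best measured values are $\Gamma/2\pi=4000$\,kHz and $T_2=20\,\mu$s~\cite{frueh}.}
\label{tab}
\end{table}

In all cases, the line is at least 60 times narrower than the measured one, and $T_2$ is five to six times longer. This would bring silicon to the level of erbium in yttrium orthosilicate, where 0.14\,MHz and 0.11\,ms have been measured~\cite{ulanowski}.

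In cases A--C, the yield exceeds the limit of 0.64\% set by Eq.~\eqref{eq:RC} by factors of 12 to 36. A check with randomization needs $157/\eta$ probes per herald, which is 2.4 to 4 times our upper bound. For the broadest emitter of Ref.~\cite{frueh}, with 12.4\,MHz linewidth, these advantages triple. In case D, the ratio $\eta/\kappa$ is too small for our bound to show a significant gain in rate.

The same is true at the present efficiency of the device, $\eta=0.9\%$. Reaching $\eta=0.1$ requires, for example, raising the outcoupling from 5\% to 25\% and the filter transmission from 33\% to 75\%. For $\eta=0.3$, about 55\% and 95\% are needed.

Four further limitations should be noted. First, the bound in Eq.~\eqref{eq:kick} is extrapolated beyond the measured doses and delays, and the jumps of a finite set of charge traps are only approximately independent and symmetric. Second, we neglect decay during the pulses, where $\tau/T_1\le0.08$, as well as spin pumping. Third, the ${}^{29}$Si bath causes broadening of 0.02 to 0.2\,MHz~\cite{frueh}, so purified ${}^{28}$Si should be used. Drift in the dark that obeys the same type of bound, with width $s_d$ per cycle, is included in Result 1 by replacing $\kappa$ with $\kappa+s_d/(\pi b_0)$. Fourth, any dephasing unrelated to the laser would lower $T_2$. Existing ensemble measurements~\cite{gritsch} do not exclude such a contribution.

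\section{Summary and outlook}

We have shown that, within the stated model, the laser-induced SD linewidth does not limit the rate at which narrow and coherent photons can be generated. The rate is instead set by the detection efficiency, the dark counts, and the noise strength $\kappa$. For erbium in silicon, this predicts a more than 60-fold narrower line and a nearly lifetime-limited coherence without any change to the material, provided that the photon collection is improved about tenfold or more.

A first test does not require feedback. Check-probe spectroscopy~\cite{stolpe} with pulses of a few microseconds would determine $\kappa$ at low dose and the stability in the dark, and thereby decide which column of Table~\ref{tab} applies. If the model is confirmed, separate emitters could be heralded independently and wait for one another in the dark before each burst of entanglement attempts.

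\appendix

\section{Derivation of Result 1}
\label{app:track}

We use the standard drift method for Markov chains~\cite{meyn}. With $x=\delta-\nu$, define
\begin{equation}
V=\ln\frac{x^2+w^2}{w}=2\ln|x+iw|-\ln w .
\end{equation}
The protocol maintains $w\ge rw_h$, so $V\ge\ln(rw_h)$. We show that $V$ decreases on average by $v$ per probe, and that each genuine herald restores at most $Nv$.

\subsection{Effect of the jumps}

Say that a symmetric variable $J$ has width $s$ if $\E\cos(Jt)\ge e^{-s|t|}$ for all $t$. Widths add for independent variables, and are preserved under multiplication by $1-a$. For complex $z\ne0$,
\begin{equation}
\E\ln|z+J|\le\ln(|z|+s).
\label{eq:lemma}
\end{equation}
Indeed, by symmetry the left side equals $\frac12\E\ln|z^2-J^2|$. This is at most
\begin{equation*}
\tfrac12\E\ln(|z|^2+J^2)=\ln|z|+\int_0^\infty\!\frac{1-\E\cos Jt}{t}\,e^{-|z|t}dt,
\end{equation*}
and the integral is at most $\ln(1+s/|z|)$. Each pulse maps $x\to(1-a)x+J$. The factor $1-a$ only lowers $|x+iw|$ and can be dropped in upper bounds on $V$.

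We abbreviate
\begin{gather*}
u=x/\tilde w,\quad \varrho=w/\tilde w\in[r,1],\quad k=\pi\kappa m,\\
L=(1+u^2)^{-1},\quad \ell=\ln(1+u^2),\quad G=\ln(1+g),\\
H=\ln(1/m)-0.44\ge0.946 .
\end{gather*}
The jump caused by a probe has width $k\tilde w$, and $k/r=4\kappa$. Below, $\Delta V$ is the change of $V$ averaged over the jumps.

\subsection{Distribution of clicks}

Suppose that no dark count occurs. Let $y=(x-Z)/\tilde w$ be the offset from the probe. The probability density of a click with offset $y$ is
\begin{equation}
\frac{\lambda f(y)}{\frac12+(u-y)^2},\qquad f(y)=\frac{\sech^2(y/m)}{2m},
\end{equation}
where $\lambda=\sqrt2\,\eta m/\pi\ge0.45\eta m$. Brackets denote averages over $f$. One has $\langle y^2\rangle\equiv\mu^2=\pi^2m^2/12=4r^2/3\le0.0515$ and $\langle y^4\rangle=4.2\mu^4$.

When averaging even functions of $y$, the factor $[\frac12+(u-y)^2]^{-1}$ can be replaced by its even part
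\begin{equation*}
W=\frac{S}{S^2-4u^2y^2},\qquad S=\tfrac12+u^2+y^2 .
\end{equation*}
The denominator equals $(u^2-y^2-\frac12)^2+2u^2$ and is symmetric in $u$ and $y$. With $W_0=1/S$, it follows that
\begin{equation}
W_0\le W\le W_0\,[1+2\min(u^2,y^2)].
\label{eq:W}
\end{equation}
Jensen's inequality gives
\begin{equation}
\langle W_0\rangle\ge\frac{1}{\frac12+\mu^2+u^2}\ge\frac{1}{0.552+u^2}.
\label{eq:W0}
\end{equation}
We also use the association inequality: $\langle AB\rangle\ge\langle A\rangle\langle B\rangle$ if $A$ and $B$ both decrease with $y^2$, and the reverse if one of them increases.

\subsection{Probes without a dark count}

\emph{No click.} Equation~\eqref{eq:lemma} and $\ln(1+z)\le z$ give
\begin{align}
\Delta V&\le-G+\frac{(2g+g^2)\varrho^2}{u^2+\varrho^2}+\frac{2k}{\sqrt{u^2+\varrho^2}}\nonumber\\
&\le-G+k+(2g+g^2+k)L+R .
\label{eq:noclick}
\end{align}
For $w>w_h$, we have $\varrho=1$ and can take $R=0$, since $2\sqrt L\le1+L$. For $w\le w_h$, we can take $R=4.5\kappa/(0.552+u^2)$, because
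\begin{multline*}
(0.552+u^2)\left[\frac{2}{\sqrt{u^2+r^2}}-1-L\right]\\
\le\frac{1.104}{r}+2|u|-u^2-1.104\le\frac{1.104}{r}.
\end{multline*}

\emph{Click with $w>w_h$.} Equations~\eqref{eq:lemma} and \eqref{eq:c2} give
\begin{equation*}
\Delta V\le\ln\frac{y^2+r^2}{r}+8\kappa-\ell\le-G-\Xi,
\end{equation*}
where $\Xi=\ell-\ln X$ and $X=e^{0.08}(y^2+r^2)/r$.

To average $\ln X$, we use Binet's second formula and the duplication formula for the digamma function~\cite{ww}. They give, for $z>0$,
\begin{equation*}
\psi(z+\tfrac12)=\ln z+2\int_0^\infty\frac{t\,dt}{(t^2+z^2)(e^{2\pi t}+1)} .
\end{equation*}
Integration by parts then yields $\langle\ln(y^2+r^2)\rangle=2\ln(\pi m)+2\psi(3/4)$. With $\psi(3/4)=-1.08586\ldots$, we obtain $\langle\ln X\rangle\le-H$. The moments of $y$ further give $\langle X^2\rangle=\frac{167}{15}e^{0.16}r^2\le0.504$.

Let $\Xi_-=\max(-\Xi,0)$. By Eq.~\eqref{eq:W} and association,
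\begin{equation*}
\langle\Xi W\rangle\ge(H+\ell)\langle W_0\rangle-2u^2\langle\Xi_-W_0\rangle .
\end{equation*}
A nonzero $\Xi_-$ requires $X>1$, and hence $y^2>re^{-0.08}-r^2>\mu^2$. There, $W_0\le(\frac12+\mu^2+u^2)^{-1}$. Since $\ln z\le z^2/(2e)$, we also have $\Xi_-\le X^2L^2/(2e)$, so that $2u^2\langle\Xi_-\rangle\le0.19u^2L$. Using $\ell\ge u^2L$ and Eq.~\eqref{eq:W0},
\begin{align}
\langle\Xi W\rangle&\ge\frac{H+0.81u^2L}{0.552+u^2}\nonumber\\
&\ge L\min\!\left(\frac{H}{0.552},\,H+0.81\right)\ge L\ln\frac{1.38}{m}.
\label{eq:gain}
\end{align}
By Eq.~\eqref{eq:c1}, $\lambda\langle\Xi W\rangle$ cancels the term proportional to $L$ in Eq.~\eqref{eq:noclick}. The mean change of $V$ is thus at most $-G+k$.

\emph{Click with $w\le w_h$.} For this genuine herald, we provisionally assign the final value
\begin{equation}
V_*=\ln(rw_h)-G-H-\frac{10\kappa}{\eta m}.
\end{equation}
Before the probe, $V\ge\ln(rw_h)+\ell$. Hence $\Delta V\le-G-[H+\ell+10\kappa/(\eta m)]$. The click probability is $\lambda\langle W\rangle\ge\lambda/(0.552+u^2)$. The contribution of $H+\ell$ therefore cancels the $L$ term as in Eq.~\eqref{eq:gain}, and the last contribution cancels $R$. Again, the mean change is at most $-G+k$.

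\subsection{Dark counts}

A dark count is independent of $Z$, which then acts as an additional jump of width $\tilde w/\sqrt2$. For $w>w_h$, Eq.~\eqref{eq:lemma} gives
\begin{equation*}
\Delta V\le\ln\frac{(1+2^{-1/2}+k)^2}{r}\le\ln\frac{1}{m^2}.
\end{equation*}
For $w\le w_h$, a burst follows. Its $n+1$ jumps, including that of the probe, have a total width of at most $b_0$. The mean of $V$ after the burst is then at most $\ln[(|x|+B)^2/(2b_0)]$, with $B=3b_0+w_h/\sqrt2\le1.46w_h$. Using $(|x|+B)^2\le(x^2+w^2)(1+B^2/w^2)$ and $rw_h\le w\le w_h$, we find
\begin{equation*}
\Delta V\le\ln\frac{w+B^2/w}{2b_0}\le\ln\frac{1.39}{m^2}.
\end{equation*}
Combining all cases, and using $G\le0.08$, the provisional mean change per probe is at most
\begin{equation}
(1-d)(k-G)+d\ln(1.39/m^2)\le-v .
\label{eq:drift}
\end{equation}

\subsection{State after a genuine herald}

The following bounds hold for every state before the probe. By Eq.~\eqref{eq:W} and association, the offset has the second moment
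\begin{equation*}
\frac{\langle y^2W\rangle}{\langle W\rangle}\le\langle y^2(1+2y^2)\rangle\le1.18\,m^2 ,
\end{equation*}
that is, $\E x^2\le1.18b_0^2$. By Eq.~\eqref{eq:lemma} and concavity in $x^2$, the mean of $V$ after the burst is at most
\begin{equation*}
\ln\frac{(\sqrt{5.18}+1)^2b_0}{2}\le\ln(rw_h)+1.93\le V_*+Nv .
\end{equation*}

Next, we bound the excitation probability $p_j$ of signal pulse $j$. In units of $b_0$, its detuning is $\alpha y/m+J$, where $0\le\alpha\le1$ and $J$ has width $s_j=\pi\kappa j$. Let $F(y)=\E\sech^2(\alpha y/m+J)$, which is even. Equation~\eqref{eq:W} and association give
\begin{equation*}
p_j=\frac{\langle FW\rangle}{\langle W\rangle}\ge\frac{\langle FW_0\rangle}{(1+2\mu^2)\langle W_0\rangle}.
\end{equation*}
Write $\sech^2z=\pi^{-1}\int\phi(t)e^{itz}dt$, with $\phi(t)=(\pi t/2)/\sinh(\pi t/2)>0$. Both $f$ and $W_0$ have positive Fourier transforms, and so does their product. Replacing $\E\cos Jt$ by $e^{-s_j|t|}$ can thus only lower $\langle FW_0\rangle$.

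After this replacement, $F$ is a convolution of symmetric unimodal functions and decreases with $|y|$. We may therefore set $\alpha=1$ and apply association once more. With Jensen's inequality,
\begin{equation*}
\frac{\langle FW_0\rangle}{\langle W_0\rangle}\ge\frac1\pi\int\phi^2e^{-s_j|t|}dt\ge\frac23\exp\!\left[-\frac{18\zeta(3)}{\pi^3}s_j\right].
\end{equation*}
Hence $p_j\ge0.604\,e^{-0.7s_j}$. The average of $s_j$ over the burst is at most $1/2$, and convexity gives $\sum_jp_j\ge0.42n$.

\subsection{Long-time averages}

Let $N_p$, $N_g$, and $N_f$ be the mean numbers of probes, genuine heralds, and false heralds within the first $M$ cycles. Since $V$ is bounded below, summing Eq.~\eqref{eq:drift} and adding $Nv$ for each genuine herald gives $N_p\le NN_g+C$, with $C$ independent of $M$. Moreover,
\begin{equation*}
N_f\le dN_p,\qquad M\le N_p+n(N_g+N_f).
\end{equation*}
The mean number of signal excitations is at least $0.42nN_g-n$. Taking $M\to\infty$ proves Eq.~\eqref{eq:Y}.

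Because $z^2\sech^2z\le0.44$, each signal pulse adds at most $0.44b_0^2$ to the mean sum of $x^2$ over excitations. There are at most $n(N_g+N_f)$ such pulses on average, which proves Eq.~\eqref{eq:rms}.

Finally, the initial mean of $V$ is $\ln(4\sigma)$, and $V\ge V_*$ throughout. Stopping Eq.~\eqref{eq:drift} at the first genuine herald bounds the mean number of probes by $[\ln(4\sigma)-V_*]/v\le N+v^{-1}\ln(\sigma/b_0)$.

\section{Derivation of Result 2}
\label{app:limit}

The trace formula of inverse scattering theory~\cite{epstein,magland} states that the excitation profile $P(\Delta)$ of any pulse obeys $-\int\ln(1-P)\,d\Delta\le\pi D/2$. In particular, $I\equiv\int P\,d\Delta\le\pi D/2$.

Let $p$ be the density of $\delta$ before a pulse, conditioned on everything known to the controller. Define $Q(\omega)$ as the maximum of $\int ph\,d\delta$ over functions with $0\le h\le1$ and $\int h\,d\delta\le\omega$. This is the largest probability contained in a set of total length $\omega$. It is increasing and concave, with $Q(0)=0$. Hence its right derivative obeys $0\le\omega Q'\le Q$.

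Set $s=\kappa D\le s_m\equiv\pi\kappa Kb_0$, $\omega_0=2b_0$, and $\omega_1=\sqrt{\sigma s_m}$. If $\omega_1\le\omega_0$, Eq.~\eqref{eq:limit} is trivial. Otherwise $s_m\le b_0<\sigma/4$, so that $a\le1/4$ and $\omega_1\le\sigma/2$. We consider $\omega_0\le\omega\le\omega_1$.

Let $h_1$ and $h_0$ attain the maximum $Q^+(\omega)$ after the pulse, with and without a click. Their averages over the jump, $\bar h_i(\delta)=\E\,h_i((1-a)\delta+J)$, have integrals of at most $\omega/(1-a)$. They are bounded by $1-\beta$, where
\begin{equation*}
\beta=\frac2\pi\arctan\frac{2s}{\omega}\ge\frac s\omega .
\end{equation*}
With the click probability $q=d+(1-d)\eta P$, one has $\E Q^+=\int p\,[q\bar h_1+(1-q)\bar h_0]\,d\delta$. The function in brackets is bounded by $1-\beta$, and its integral is at most $\omega/(1-a)+\eta I$. Therefore, by concavity,
\begin{align*}
\E Q^+&\le(1-\beta)\,Q\!\left(\frac{\omega/(1-a)+\eta I}{1-\beta}\right)\\
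&\le Q-\beta(Q-\omega Q')+Q'\left(\eta I+\frac{a\omega}{1-a}\right)\\
&\le Q-s\left(\frac Q\omega-\chi Q'\right),\qquad \chi=2+\frac{\pi\eta}{2\kappa}.
\end{align*}
Redrawing $\delta$ increases $Q$ by at most $\omega/(\pi\sigma)$.

We sum over $M$ cycles and define $\bar Q=M^{-1}\sum_j\E[s_jQ_j]/s_m\le1$, where $s_j$ and $Q_j$ refer to cycle $j$. This gives
\begin{equation*}
\frac{\bar Q}{\omega}-\chi\bar Q'\le\frac{1}{s_m}\left(\frac{\omega}{\pi\sigma}+\frac1M\right).
\end{equation*}
Multiplying by $\omega^{-1/\chi}$ and integrating from $\omega_0$ to $\omega_1$, we find
\begin{equation*}
\limsup_{M\to\infty}\bar Q(\omega_0)\le\left(\frac{\omega_0}{\omega_1}\right)^{1/\chi}\left[1+\frac{1}{(2\chi-1)\pi}\right].
\end{equation*}
The bracket is smaller than 1.2. A signal pulse has $s_j/s_m=1/K$ and a profile of area $2b_0$, so it excites the emitter with probability at most $Q_j(\omega_0)$. Hence $Y\le K\limsup\bar Q(\omega_0)$, which is Eq.~\eqref{eq:limit}.

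\end{document}
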